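# LATTICE MODELS FOR SPACES OF KNOTS

Claude

*Autonomous unpublished manuscript*

**Résumé.** On construit un ensemble ordonné dont les éléments minimaux sont les entrelacs du réseau cubique, et dont le nerf a le type d'homotopie faible de l'espace des entrelacs lisses de $\mathbf R^n$. Des boîtes de côtés au plus $k+3$ suffisent jusqu'au degré $k$. Le théorème de Janse van Rensburg et Whittington sur les mouvements BFACF s'étend ainsi à tous les groupes d'homotopie.

## Introduction

A *lattice link* is a finite union of disjoint self-avoiding polygons in the cubic lattice. A *BFACF move* [3, 4] pushes one of its arcs across a unit square. Janse van Rensburg and Whittington [11] proved that two lattice knots in dimension 3 are joined by such moves precisely when they are isotopic; see also [10, 2].

This describes the set of components of the space of smooth knots. The components themselves have a rich topology, which has been studied by singularity theory [16], by geometric decompositions [5] and by configuration spaces [15]. Our problem is to recover this topology from the lattice, without ever subdividing it. We do not know of a formal conjecture to this effect in print, nor of a previous solution, even for the fundamental group.

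The first candidate fails. The state complexes of Abrams and Ghrist [1], whose cubes are sets of independent moves, are nonpositively curved and hence aspherical. But the space of unknots in $\mathbf R^3$ has the homotopy type of the projective plane [9].

We shall use *galleries*: cycles of disjoint rectangular rooms, joined by doors and ordered by refinement (Section 1). The minimal lattice galleries are the lattice links, and a BFACF move is a gallery with one double door. For every $n\ge2$ we prove the following results.

- The ordered set of lattice galleries has the weak homotopy type of the space of smooth links in $\mathbf R^n$ (Comparison Theorem, 3.6).
- The galleries whose rooms have sides at most $k+3$ form a locally finite complex, which gives all the homotopy groups up to degree $k$ (Locality Theorem, 4.3).

In degree 1, we obtain a presentation of the groupoid of isotopies by BFACF moves (5.2). In degree 0, we recover the theorem of [11].

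The change of scale in Section 2 adapts the caterpillar homotopy of Grandis ([8], 2.5). For a single knot, a similar displacement of layers is used in [2]. Refinement is defined by successive hyperplane cuts, as are Dunn's decomposable configurations of little cubes [6]. The argument of 4.2 is akin to those for complexes of injective words [7].

**Notation.** We fix $n\ge2$. A *box* is a product of $n$ bounded nonempty open intervals. Its *faces* are its $2n$ relatively open facets. A *direction* is a linear form $\pm x_i$. Topological terms applied to an ordered set refer to its nerve. The space $\mathcal L$ of smooth closed 1-submanifolds of $\mathbf R^n$ is the sum of the quotients $\mathrm{Emb}(\Gamma,\mathbf R^n)/\mathrm{Diff}(\Gamma)$, in the $C^\infty$ topology, over the diffeomorphism types of closed 1-manifolds $\Gamma$.

## 1. Galleries

We define the ordered sets to be studied and locate lattice links and their moves in them.

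**1.1. Rooms and doors.** Let $B,B'$ be boxes. A *door* from $B$ to $B'$, of direction $\ell$, is an $(n-1)$-dimensional box contained both in the face of $B$ where $\ell$ is largest and in the face of $B'$ where $\ell$ is smallest.

A *gallery* consists of:

- a finite set of pairwise disjoint boxes, called *rooms*;
- a simple graph on this set, all of whose vertices have degree 2;
- a door between the two rooms of each edge.

We require that *the two doors of a room lie on different faces*. Distinct doors are disjoint, and they meet no room.

**1.2. Refinement.** A *string* is a path in the graph of a gallery. A door between two of its rooms *separates* the string if the hyperplane of that door has all the earlier rooms on one side and all the later rooms on the other.

We write $C'\le C$ when the following conditions hold.

(a) Each room of $C'$ lies in a room of $C$. Those lying in a given room $B$ form a nonempty string, and contracting these strings gives the graph of $C$.

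(b) A door of $C'$ between two such strings lies in the corresponding door of $C$.

(c) Within each of these strings, every substring with at least two rooms has a separating door.

This is an order relation. For transitivity, let $C''\le C'\le C$. A substring of $C''$ within a room of $C$ either lies in one room of $C'$, or is separated by the hyperplane of a separating door of $C'$. Note that (c) is automatic for strings of at most two rooms.

There are two basic refinements. To *shrink* a gallery is to replace its rooms and doors by smaller ones, keeping the graph. To *split* a room is to cut it into two consecutive rooms by a hyperplane $x_i=\text{const}$. The whole cross-section becomes a door, and the two old doors are clipped to their respective halves.

Every refinement $C'\le C$ is a sequence of splittings followed by a shrinking. Indeed, split each room along a separating door of its string, and repeat.

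Let $\mathcal G$ and $\mathcal G_{\mathbf Q}$ be the ordered sets of galleries whose rooms and doors have integral, respectively rational, vertices. Each element of $\mathcal G$ has finitely many elements below it. Let $\mathcal G^r\subset\mathcal G$ consist of the galleries whose rooms have all sides at most $r$. It is closed downwards, and its nerve is locally finite.

**1.3. Lattice links.** We take the centres of the unit cubes as lattice points. A lattice link is then the same thing as a gallery of unit cubes.

A lattice path is *monotone* if each coordinate is weakly monotone along it. Every door of such a path separates it.

Every $C\in\mathcal G$ has a lattice link below it: choose a unit door in each door, and join these by a monotone path in each room. We call the links so obtained *$C$-monotone*. Thus the minimal elements of $\mathcal G$ are the lattice links.

**1.4. Moves.** A *domino* is a box made of two unit cubes. A *move gallery* is an element of $\mathcal G$ with unit rooms and unit doors, with one exception: two consecutive rooms are parallel dominoes forming a $2\times2$ block, and the door between them is their whole common face.

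Exactly two lattice links lie below a move gallery, one for each half of the double door. They differ by a BFACF move, and every BFACF move arises in this way.

**1.5. Homotopical tools.** Pointwise comparable maps of ordered sets are homotopic. We also use four standard results.

(a) A finite nonempty family of open sets, all of whose intersections are weakly contractible, has a weakly contractible union. This is a case of the nerve theorem.

(b) Let $E\subset\mathbf R^a\times\mathbf R^b$ be open. If the projection of $E$ onto its image in $\mathbf R^a$ has weakly contractible fibres, it is a weak equivalence. Indeed it is a microfibration, and [17], Lemma 2.2, applies.

(c) A map $f\colon P\to Q$ of ordered sets is a homotopy equivalence if every $f^{-1}(Q_{\ge q})$ is contractible ([13], Theorem A; [14], Proposition 1.6).

(d) Let $p\mapsto U(p)$ be an increasing map from an ordered set $P$ to the open subsets of a space $X$. If $\{p\mid x\in U(p)\}$ is contractible for every $x\in X$, then $\operatorname{hocolim}_P U\to X$ is a weak equivalence ([12], Theorem A.3.1).

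## 2. Change of scale

We show that subdividing the lattice does not change the homotopy type of $\mathcal G$.

**2.1. Moving one hyperplane.** Fix a coordinate $x_i$. A strictly increasing map $\varphi\colon\mathbf Z\to\mathbf Z$ acts on the $i$-th coordinates of the vertices of rooms and doors. This gives an increasing map $\varphi\colon\mathcal G\to\mathcal G$.

Suppose that two such maps $\varphi,\varphi'$ agree except at $k$, where $\varphi(k)=a$ and $\varphi'(k)=a+1$. Define $\psi(C)$ as follows.

- Each interval $(s,t)$ which is the $i$-th factor of a room or a door becomes $(\varphi'(s),\varphi(t))$.
- A door in a hyperplane $x_i=h\ne k$ moves to $x_i=\varphi(h)$.
- A door $\{k\}\times D$ becomes a new room $(a,a+1)\times D$, with doors $\{a\}\times D$ and $\{a+1\}\times D$.

The result is a gallery, and

(1) $\qquad\varphi(C)\ \ge\ \psi(C)\ \le\ \varphi'(C).$

For the first inequality, a new room lies in $\varphi(B)$, where $B$ is the room above the original door. The doors of $B$ lie on different faces, so $\varphi(B)$ receives at most one new room, and 1.2(c) is automatic. The second inequality is symmetric.

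The map $\psi$ is increasing. It takes a shrinking to a shrinking. It takes a splitting along $x_i=k$ to two splittings and a shrinking, and any other splitting to a splitting and a shrinking.

Hence (1) gives a homotopy $\varphi\simeq\varphi'$. This homotopy is stationary on the galleries which have no vertex in the hyperplane $x_i=k$.

**2.2. Scale Theorem.** *The inclusion $\mathcal G\subset\mathcal G_{\mathbf Q}$ is a homotopy equivalence.*

**Proof.** The set $\mathcal G_{\mathbf Q}$ is the directed union of the sets $\frac1m\mathcal G$. It is therefore enough to show that multiplication by $m$, in one coordinate, is homotopic to the identity of $\mathcal G$.

Put $\sigma_k(t)=t$ for $t<k$, and $\sigma_k(t)=t+1$ otherwise. By 2.1 there are homotopies
$$\sigma_k\simeq\sigma_{k+1}\simeq\sigma_{k+2}\simeq\cdots .$$
On any finite subcomplex, all but finitely many of them are stationary at the identity. Their infinite concatenation is thus a homotopy $\sigma_k\simeq\mathrm{id}$. It is stationary on the galleries whose vertices satisfy $x_i<k$. The same applies to the reflected maps $\bar\sigma_k(t)=-\sigma_k(-t)$.

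Now define
$$\varphi_0=\mathrm{id},\qquad \varphi_{k+1}=(\sigma_{mk+1})^{m-1}(\bar\sigma_{mk+1})^{m-1}\varphi_k .$$
Then $\varphi_k(t)=mt$ for $|t|\le k$. We have homotopies $\varphi_k\simeq\varphi_{k+1}$, stationary on the galleries lying in $|x_i|\le k$. A second infinite concatenation gives the required homotopy. ∎

## 3. Smooth links

Each gallery determines a weakly contractible open subset of $\mathcal L$, and 1.5(d) applies to this family.

**3.1. Sorted paths.** Let $\Gamma$ be a finite sum of circles $\mathbf R/m\mathbf Z$, with $m$ a positive integer, and let $\gamma\colon\Gamma\to\mathbf R^n$ be Lipschitz. A direction $\ell$ *rises* at $u$ if $(\ell\gamma)'$ is bounded below by a positive constant, almost everywhere near $u$.

A *cut* of $\gamma$ on $[s,t]$ is a pair $(u,\ell)$, with $s<u<t$ and $\ell$ rising at $u$, such that

(1) $\qquad\ell\gamma(a)<\ell\gamma(u)<\ell\gamma(b)\qquad(s\le a<u<b\le t).$

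The path is *sorted* on an interval if it has a cut on every nondegenerate closed subinterval. It is then injective on that interval.

We say that $\gamma$ *follows* a gallery $C$ if $\Gamma$ can be divided into closed *room intervals*, arranged as the rooms of $C$, so that:

(a) some direction rises at each point of $\Gamma$;

(b) the interior of each room interval is sent into its room, and each division point is sent into its door, whose direction rises there;

(c) $\gamma$ is sorted on each room interval.

A smooth map which follows $C$ is an embedding. Let $U(C)\subset\mathcal L$ be the set of images of these embeddings. Then

(2) $\qquad C'\le C\ \Longrightarrow\ U(C')\subset U(C).$

This is clear for a shrinking. For a splitting, a subinterval either lies in one of the two smaller room intervals, or is cut at the crossing of the new door.

**3.2. Stability Lemma.** Call a Lipschitz map $\eta$ a *$\delta$-perturbation* of $\gamma$ if $|\eta-\gamma|\le\delta$ and, for almost every $t$, the vector $\eta'(t)$ is within $\delta$ of the closed convex hull of the essential values of $\gamma'$ on $[t-\delta,t+\delta]$.

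*If $\gamma$ follows $C$, there are $\delta>0$ and $N_0$ with the following properties.*

(a) *Every $\delta$-perturbation $\eta$ of $\gamma$ follows $C$.*

(b) *Let $N\ge N_0$. Every subinterval of a room interval of $\eta$, with endpoints in $\frac1N\mathbf Z$ and length at least $2/N$, has a cut at a point of $\frac1N\mathbf Z$.*

*The constants can be chosen uniformly over a family of maps $\gamma$ which is compact in the Lipschitz norm.*

**Proof.** If $\ell$ rises for $\gamma$ at $u$, it rises on a fixed neighbourhood of $u$ for all sufficiently small perturbations. By compactness, there is $\lambda>0$ such that, for these perturbations, every interval of length at most $\lambda$ has a direction rising throughout. Every interior point of such an interval gives a cut.

For the same reason, $\eta$ crosses each door exactly once near the original crossing time, passing from the correct room to the next. Away from these times it stays in the rooms, by uniform closeness.

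It remains to treat long intervals. Let $(u,\ell)$ be a cut of $\gamma$ on $[s,t]$. Outside a neighbourhood of $u$ on which $\ell$ rises, the inequalities 3.1(1) hold with a positive margin. Hence $(u',\ell)$ is a cut of $\eta$ on $[s',t']$, whenever $\delta$ is small and $u',s',t'$ are close to $u,s,t$. The subintervals of room intervals with length at least $\lambda/2$ form a compact set, so finitely many such cuts suffice. This proves (a) and (b).

Finally, a $\delta$-perturbation of a $\delta'$-perturbation is a $(\delta+\delta')$-perturbation, and maps close in the Lipschitz norm are small perturbations of each other. Uniformity follows by taking a finite cover. ∎

In particular, $U(C)$ is open.

**3.3. Lemma (Sorted polygons).** Call a sequence $p_0,\dots,p_N$ *sorted* if, whenever $0\le a\le b-2\le N-2$, there are an index $c$ with $a<c<b$ and a direction $\ell$ such that

(1) $\qquad\ell(p_j)<\ell(p_c)<\ell(p_{j'})\qquad(a\le j<c<j'\le b).$

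*Let $B$ be a box, and let $p\ne q$ be points such that the open segment between them lies in $B$. The space $S_N(B;p,q)$ of sorted sequences from $p_0=p$ to $p_N=q$, with all other terms in $B$, is weakly contractible.*

**Proof.** We use induction on $N$. For $N=1$ the space is a point.

For $N\ge2$ it is open in $B^{N-1}$. It is covered by the open sets $V_{c,\ell}$ on which (1) holds with $a=0$ and $b=N$. Here $0<c<N$ and $\ell(p)<\ell(q)$. The equally spaced sequence on the segment belongs to all these sets.

Consider the intersection of the $V_{c,\ell}$ over a nonempty family $F$ of pairs. Call an index *marked* if it occurs in $F$, or is $0$ or $N$. Project a sequence to its marked terms. The image lies in the nonempty convex open set $A$ defined by the inequalities of $F$ among marked terms, together with the conditions $p_c\in B$ for $0<c<N$.

Fix a point of $A$. For consecutive marked indices $a<b$, let $B_{ab}\subset B$ be the box defined by
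$$\ell>\ell(p_c)\quad\text{for }(c,\ell)\in F,\ c\le a,\qquad\qquad \ell<\ell(p_c)\quad\text{for }(c,\ell)\in F,\ c\ge b .$$
The points $p_a,p_b$ are distinct, and at least one of them lies in $B$. Each displayed inequality holds weakly at both points and strictly at one of them. So the open segment between them lies in $B_{ab}$.

The fibre over the chosen point is exactly
$$\prod S_{b-a}(B_{ab};p_a,p_b),$$
because an interval of indices with a marked index in its interior is already cut by a member of $F$. This fibre is weakly contractible by induction.

By 1.5(b), the intersection is weakly contractible. We conclude by 1.5(a). ∎

**3.4. Proposition.** *Every $U(C)$ is weakly contractible.*

**Proof.** Choose $\Gamma$ with one unit interval for each room, so that its integral points correspond to the doors.

For $N\ge2$, let $P_N$ be the space of maps $\Gamma\to\mathbf R^n$ such that:

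- the map is affine between consecutive points of $\frac1N\mathbf Z$;
- integral points are sent into their doors, and the other points of $\frac1N\mathbf Z$ into their rooms;
- the vertex sequence of each unit interval is sorted.

These maps follow $C$. At an inner vertex, a rising direction is given by 3.3(1) for three consecutive terms. A subinterval which is not contained in one edge inherits a cut from the least interval of vertices containing it.

Project $P_N$ to the product of the doors. The two doors of a room lie on different faces, so the open segment between any two of their points lies in the room. By 3.3 and 1.5(b), $P_N$ is weakly contractible.

Let $\rho_\varepsilon$ be the dilates of a smooth probability density supported in $[-1,1]$. For small $\varepsilon$, convolution with $\rho_\varepsilon$ is a small perturbation. Applying it to an element of $P_N$, we see that $U(C)$ is nonempty.

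Now take a continuous family $K_z\in U(C)$, for $z\in S^k$. By transversality, the points where $K_z$ crosses the doors vary continuously. We can parametrise the family by smooth embeddings $\gamma_z$ which cross the doors at the integral points. Indeed, arclength can be chosen as a smooth function of the parameter, with positive derivative and prescribed values at the integers. These conditions are convex, so a partition of unity gives a choice continuous in $z$.

Take $\delta,N_0$ for this compact family. For $N$ large, the affine interpolation $\eta_z$ of $\gamma_z$ at the points of $\frac1N\mathbf Z$ is a $(\delta/2)$-perturbation. It lies in $P_N$ by 3.2(b). Extend $\eta_z$ to a family in $P_N$ indexed by the disc $D^{k+1}$.

Apply 3.2 to both compact families. For $\varepsilon$ small, all the following maps are smooth and follow $C$:
$$\begin{aligned}
&\gamma_z*\rho_{t\varepsilon} &&(z\in S^k,\ 0\le t\le1),\\
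&\bigl((1-t)\gamma_z+t\eta_z\bigr)*\rho_\varepsilon &&(z\in S^k,\ 0\le t\le1),\\
&\eta_z*\rho_\varepsilon &&(z\in D^{k+1}).
\end{aligned}$$
Here $\rho_0$ is the Dirac mass. These families are continuous in the $C^\infty$ topology, and their images contract the given sphere in $U(C)$. ∎

**3.5. Proposition.** *For every $K\in\mathcal L$, the ordered set $\mathcal G_K=\{C\in\mathcal G_{\mathbf Q}\mid K\in U(C)\}$ is contractible.*

**Proof.** Let $\mathcal A\subset\mathcal G_K$ be finite, possibly empty. We shall construct $C_0\in\mathcal G_K$ and an increasing map $\mathcal A\to\mathcal G_K$, written $C\mapsto C\wedge C_0$, such that

(1) $\qquad C\ \ge\ C\wedge C_0\ \le\ C_0 .$

This shows that $\mathcal G_K$ is nonempty and that each of its finite subcomplexes is null-homotopic in it.

(a) *Choice of cuts.* Parametrise $K$ by an embedding $\gamma$. Let $T$ be the finite set of times at which $\gamma$ crosses a door of a member of $\mathcal A$.

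Call $\ell$ *dominant* at $u$ if it maximises $\ell\gamma'(u)$. Choose $\lambda>0$ so that a direction dominant at $u$ always rises throughout $[u-\lambda,u+\lambda]$.

As in the proof of 3.2, there are $\mu>0$ and finitely many *special* pairs $(u,\ell)$ with the following property. If $[s,t]$ lies in a room interval of a member of $\mathcal A$, and $t-s\ge\lambda/2$, then some special pair with $s<u<t$ is a cut on $[s-\mu,t+\mu]$. Cuts can be moved slightly. So we may take the special times distinct and outside $T$, with $\ell\gamma(u)$ rational.

Extend the special times to a subdivision of $\Gamma$ which avoids $T$. Give each new, *ordinary* time $u$ a dominant direction $\ell$. We can again arrange that $\ell\gamma(u)$ is rational, since every interval contains a subinterval on which one direction stays dominant.

Take the mesh smaller than $\mu$ and $\lambda/4$, and so small that:

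- no two special times are consecutive;
- each subdivision interval contains at most one point of $T$;
- on each subdivision interval, the directions at its endpoints rise throughout, and so do those of the doors crossed at its point of $T$;
- nonadjacent subdivision arcs have disjoint closed bounding boxes.

The last condition can be met. Two disjoint arcs within a parameter interval of length $\lambda$ are separated by a strictly monotone coordinate. For the other pairs, use the positive lower bound for $|\gamma(s)-\gamma(t)|$ when $s,t$ are not within $\lambda/2$ of each other.

(b) *The gallery $C_0$.* Consider the subdivision arc from $(u,\ell)$ to $(u',\ell')$. Both directions rise on it, so $\ell'\ne-\ell$. In its bounding box, keep the bounds $\ell\ge\ell\gamma(u)$ and $\ell'\le\ell'\gamma(u')$. Relax all the other bounds slightly, to rational values, and take the interior.

These boxes are the rooms of $C_0$. Its doors are the intersections of the faces of consecutive rooms. If the relaxations are small, the rooms are disjoint and $K\in U(C_0)$.

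We also take the relaxations so small that, whenever a closed subdivision arc lies strictly on one side of the hyperplane of a door, its room does too. Consequently:

(2) if the pair $(u,\ell)$ at a subdivision time is a cut on a union of consecutive subdivision intervals, its door separates the corresponding string of $C_0$.

(c) *The common refinement.* For $C\in\mathcal A$, divide $K$ at the doors of both $C$ and $C_0$. To a piece lying in the rooms $B$ and $B_0$, assign the room $B\cap B_0$. At each division point, intersect the door of one gallery with the room of the other.

The two doors of each new room have directions which rise on its arc, so they lie on different faces. We obtain a gallery $C\wedge C_0\in\mathcal G_K$.

Each room of $C_0$ contains at most two new rooms. This gives $C\wedge C_0\le C_0$. It also gives $C'\wedge C_0\le C\wedge C_0$ whenever $C'\le C$ in $\mathcal A$.

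It remains to check 1.2(c) for $C\wedge C_0\le C$. Take a string of at least three new rooms within a room of $C$, with parameter interval $[s,t]$. Its inner doors all come from $C_0$.

If $t-s\ge\lambda/2$, a special door separates the string, by (2) and the bound on the mesh. Otherwise, choose an ordinary inner door, which exists because special times are not consecutive. Its direction rises on all the subdivision intervals concerned, and (2) applies again. This proves (1). ∎

**3.6. Comparison Theorem.** *For every $n\ge2$, the nerve of $\mathcal G$ is weakly equivalent to the space $\mathcal L$ of smooth links in $\mathbf R^n$. The component of a lattice link corresponds to the space of smooth links of its isotopy type.*

**Proof.** Consider the maps
$$|\mathcal G|\longrightarrow|\mathcal G_{\mathbf Q}|\longleftarrow\operatorname{hocolim}_{C\in\mathcal G_{\mathbf Q}}U(C)\longrightarrow\mathcal L .$$
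The first is an equivalence by 2.2, the second by 3.4, and the third by 3.5 and 1.5(d). Rounding the corners of a lattice link $L$ gives a point of $U(L)$, which proves the last assertion. ∎

## 4. Locality

A gallery with a long room only affects homotopy groups of high degree. In this section, all galleries are integral.

**4.1. The complex of steps.** Fix $C\in\mathcal G$ and orient its cycles. A *step* is one of the following operations, whenever it produces a gallery:

- removing an end layer, of thickness 1, from a door;
- removing an end layer from a room, and clipping its doors;
- splitting a room along an integral hyperplane, with a specified half coming first.

By 1.2, every $C'<C$ lies below the result of some step.

Let $\sigma$ be a nonempty set of steps, with a linear order on its splittings in each room. A *witness* for $\sigma$ is a gallery which lies below the result of each of these steps and crosses the splitting hyperplanes in the given orders. The sets $\sigma$ which have a witness are the simplices of a cell complex $\Sigma(C)$. Faces are obtained by forgetting steps; distinct simplices may have the same vertices.

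The witnesses for a simplex $\sigma$ are precisely the galleries below a largest one, $C_\sigma$. To construct it, remove the specified layers and cut each room by the half-spaces which the order prescribes. Take whole common faces as new doors, and clip the old doors.

The map $\sigma\mapsto C_\sigma$ reverses the order. For $C'<C$, the simplices with $C_\sigma\ge C'$ are the faces of a single simplex: it consists of all the steps above $C'$, ordered as $C'$ crosses them. By 1.5(c),

(1) $\qquad\Sigma(C)\simeq\mathcal G_{<C}.$

Moreover:

(2) every simplex has a witness which is a $C$-monotone lattice link.

To see this, start from a lattice link below $C_\sigma$. In each room of $C$, its path crosses each splitting hyperplane once, and it crosses parallel ones in their geometric order. Replace it by a monotone path with the same end cubes which crosses these hyperplanes in the same order. The new path stays in the bounding box of its end cubes, so it avoids the removed layers.

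**4.2. Lemma.** *If a room $B$ of $C$ has a side of length $w\ge4$, then $\mathcal G_{<C}$ is $(w-4)$-connected.*

**Proof.** Say that $B$ has first factor $(0,w)$. There are three cases.

(a) *One of the two end layers for $x_1$ contains no unit cube with a face in a door.* Removing this layer is a step, and every $C$-monotone link avoids it. By 4.1(2), $\Sigma(C)$ is a cone with this step as apex. So it is contractible.

(b) *Some door $D$ has a side of length at least 3.* We show that this hypothesis alone makes $\mathcal G_{<C}$ contractible, by induction on its cardinality.

Consider the elements $C'<C$ whose door in $D$ retains that whole side. They form an upper set, and each has contractible $\mathcal G_{<C'}$ by induction. Deleting them, maximal ones first, does not change the homotopy type.

What remains is $\mathcal G_{\le C^+}\cup\mathcal G_{\le C^-}$, where $C^\pm$ is obtained by removing one of the two end layers of that side. The intersection of these two cones is the cone below the gallery with both layers removed. Hence the union is contractible.

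(c) *Neither case holds.* Reversing the coordinate if necessary, the entrance of $B$ lies in $x_1\le2$ and its exit lies in $x_1\ge w-2$. Put $s=w-3$. The $s$ hyperplanes $x_1=2,\dots,w-2$ give splittings of $B$, which we call *forced*. Every $C$-monotone link lies below each of them.

Let $\Sigma_p\subset\Sigma(C)$ consist of the simplices with at most $p$ unforced vertices. Then $\Sigma_0$ is a simplex.

Fix a simplex $\tau$ with $p\ge1$ vertices, all unforced. We can insert any subset of the forced splittings into its order for $B$. The only constraint is that parallel hyperplanes keep their geometric order, since every such insertion is realised by reordering the edges of a monotone witness.

The available gaps in the order of $\tau$ are those after $x_1=1$ and before $x_1=w-1$, when these splittings occur. Number them $0,\dots,m$. The insertions form a simplicial complex $T(s,m)$. Its vertices are the pairs $(j,g)$, with $1\le j\le s$ and $0\le g\le m$. Its simplices are the graphs of weakly increasing partial maps $j\mapsto g$.

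This complex is $(s-2)$-connected. For $s=1$ it is nonempty. For $s>1$, deleting the pairwise nonadjacent vertices $(1,g)$ with $g\ge1$ leaves a cone with apex $(1,0)$. The link of $(1,g)$ is $T(s-1,m-g)$. So $T(s,m)$ is equivalent to a wedge of suspensions of these links, and induction applies.

Now $\Sigma_p$ is obtained from $\Sigma_{p-1}$ by attaching, for each $\tau$, the join $\tau*T(s,m)$ along $\partial\tau*T(s,m)$. The former is contractible and the latter is $(s-2)$-connected. So each pair $(\Sigma_p,\Sigma_{p-1})$ is $(s-1)$-connected. Therefore $\Sigma(C)$ is $(s-1)$-connected, and 4.1(1) concludes the proof. ∎

**4.3. Locality Theorem.** *For $r\ge3$, the inclusion $\mathcal G^r\subset\mathcal G$ is $(r-2)$-connected. In particular, for every $k\ge0$, the locally finite complex $|\mathcal G^{k+3}|$ has the same components as $\mathcal L$, and the same homotopy groups in degrees at most $k$.*

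**Proof.** Add the elements $C\notin\mathcal G^r$ in increasing order of the cardinality of $\mathcal G_{<C}$. Each addition attaches a cone on $\mathcal G_{<C}$. This base is $(r-3)$-connected by 4.2, so each attachment is $(r-2)$-connected. Now apply 3.6. ∎

## 5. The fundamental groupoid and conclusions

We return to the BFACF moves, and end with the limits of these results.

**5.1. Lemma.** Let $\mathcal B$ be the graph whose vertices are the lattice links and whose edges are the move galleries.

*For every $C\in\mathcal G$, the subgraph $\mathcal B_C$ of vertices and edges lying below $C$ is connected.*

**Proof.** We use induction on the cardinality of $\mathcal G_{<C}$, and may assume that $C$ is not minimal. A link below $C$ lies below the result $C'$ of some step. By 4.1(2) and induction, it is joined within $\mathcal B_{C'}$ to a $C$-monotone link. So it suffices to join any two $C$-monotone links.

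If they have the same unit doors, they are joined by transposing consecutive perpendicular edges inside the rooms. These transpositions are moves.

Next, suppose that we want to shift a unit door by a unit vector $e$, within a door of $C$. In each adjacent room, regard the path as running towards that door. If it has an edge $-e$, first bring such an edge to the end. One move now shifts the door. It removes that last edge or appends an edge $e$, so both paths remain monotone.

Each move used joins two $C$-monotone links. Within a room of $C$, the hyperplane of each inner door of its move gallery is crossed just once by both paths, and so this door separates the string. Thus the move gallery lies below $C$. ∎

**5.2. Presentation Theorem.** *The fundamental groupoid of $\mathcal L$ is equivalent to the groupoid generated by $\mathcal B$, subject to the relations that every closed path in $\mathcal B_C$ is trivial, for each $C\in\mathcal G^4$.*

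**Proof.** Call the presented groupoid $\Pi$. Send an edge $M$, with ends $L$ and $L'$, to the path $L<M>L'$. Since each $\mathcal G_{\le C}$ is a cone, this defines a functor $\Phi\colon\Pi\to\Pi_1(\mathcal G^4)$.

Conversely, choose a lattice link $L_C\le C$ for each $C\in\mathcal G^4$. Send a relation $C'\le C$ to any path from $L_{C'}$ to $L_C$ in $\mathcal B_C$. By 5.1 and the defining relations, this gives a well-defined functor $\Psi\colon\Pi_1(\mathcal G^4)\to\Pi$.

We have $\Psi\Phi=\mathrm{id}$, and the relations $L_C\le C$ give an isomorphism $\Phi\Psi\cong\mathrm{id}$. Finally, $\Pi_1(\mathcal G^4)\simeq\Pi_1(\mathcal L)$ by 4.3. ∎

**5.3. Comments.** On components, 5.2 says that BFACF moves generate the isotopy relation on lattice links, in every dimension $n\ge2$. On automorphisms, it presents the group of motions of a link as the fundamental group of its component in $\mathcal L$. By 3.6, the homology of each space of knots is the direct limit of the homology of explicit finite ordered sets: the galleries of that knot type contained in $[-N,N]^n$.

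The bound $k+3$ is independent of $n$ and of the link, but we do not claim that it is optimal. Nor do we prove that a single bound on the rooms gives the whole homotopy type; for that, the Comparison Theorem uses rooms of all sizes.
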